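\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\me}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rnd}{\mathtt{rnd}}
\newcommand{\MT}{\mathrm M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cla}{Cla}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\SubExp}{SubExp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short analysis of the Moser--Tardos Algorithm\\ with shared random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
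Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros proved that, on graphs of subexponential growth, the Moser--Tardos Algorithm still succeeds when distant variables share their random bits, and that it then needs only a constant expected number of bits. We give a short self-contained proof of their theorem. Its probabilistic part is a single induction in which one letter is deleted from a word. No witness trees, witness digraphs or landscapes are constructed or counted.

The argument works under a weaker hypothesis than the original one, and it removes the polynomial factor from the tail bound.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose that the vertices of a digraph $G$ are to be coloured with $b$ colours, and that each vertex carries a constraint, or \emph{clause}, on the colours of its out-neighbours, which are called its \emph{variables}. Assume that a uniformly random colouring violates any given clause with probability at most $\beta$, and that a clause shares variables with at most $\Delta$ clauses, itself included. The Lov\'asz Local Lemma (LLL) \cite{EL,Spencer} says that all clauses can be satisfied at once if $\beta<1/(\me\Delta)$.

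The Moser--Tardos Algorithm (MTA) \cite{MT} finds such a colouring by repeatedly giving new random values to the variables of violated clauses. In its usual form every variable has a private stream of random bits. Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros \cite{CGMPT} instead take a finite partition $\pi$ of $V(G)$ in which vertices of the same part are far apart, and provide just one stream for each part. Their main theorem \cite[Theorem~2.5]{CGMPT} states that, if $G$ grows slowly and the LLL condition holds with some room to spare, then the probability that some variable takes more than $m$ bits from its stream is at most
\[
K(m+1)^{|\pi|}(\me\Delta)^{-\delta m}.
\]
Here $\delta$ measures the room in the LLL condition and $K$ does not depend on the size of $G$. From this they derive a linear-time deterministic algorithm and a Borel version of the LLL.

\paragraph{Main result.} We give a new proof of this theorem. It yields the bound $K(\me\Delta)^{-\delta m}$ under a weaker assumption on $\beta$ (Theorem~\ref{thm-main}). The statement from \cite{CGMPT} is Corollary~\ref{cor-original}.

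The proof in \cite{CGMPT} records a run by a decorated forest, called a landscape, from which the used bits can be decoded. Landscapes are restricted to a ball, rearranged so that all their trees start at level zero, and counted by generating functions. We replace all of this by Lemma~\ref{lem-words}, which is about the plain list of resampled clauses. To prove it we fix a clause $c$ and ask whether $c$ is resampled before any of its variables has been touched. If so, we delete that resampling together with the bits it looked at, and what remains is a smaller instance of the same question. This gives a two-term recurrence directly for the probability that we want to bound.

\paragraph{Connections to earlier work.} The outer frame of our argument is that of \cite{CGMPT}: choose a ball with a light boundary around a most resampled variable, and take a union bound over the finitely many types of balls.

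The closest later work is by Bernshteyn and Yu \cite{BY}, who found a simpler proof of a stronger Borel LLL. They do not share random bits between variables, but they also analyse the MTA locally. The device of letting the clauses at the boundary of a ball be resampled for free is theirs, and so is a hypothesis of the form $\beta(\me\Delta)^{s}<1$, where $s$ bounds the growth rate. Their probability estimate goes through witness digraphs (see also \cite{HH}): one attaches a digraph to a run, bounds the probability of each digraph, and estimates the sum over all digraphs. Lemma~\ref{lem-words} makes these three steps unnecessary as well.

The ingredients of the lemma have their own history. Tables of pre-sampled values are used in \cite{MT}. That resamplings of disjoint clauses commute is exploited in \cite{KS,Knuth,Kolmogorov}. Our recurrence is a relative of the deletion recurrence for the independence polynomial, whose role in the LLL and the MTA is known from \cite{Shearer,KS}. The numerical inequality which closes the induction is the usual one for counting $\Delta$-ary trees, as in \cite[Section~3.2]{CGMPT}. What we contribute is the observation that the recurrence can be run on the probabilities themselves, boundary clauses included, so that no witness structure is needed.

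\section{The algorithm and the result}

\subsection{Notation and conventions}

We keep the setting of \cite{CGMPT}. Write $\NN=\{0,1,\ldots\}$ and $\NN_+=\NN\setminus\{0\}$. An integer $b>1$ is fixed and identified with $\{0,\ldots,b-1\}$; its elements are called \emph{colours} or \emph{bits}.

A digraph $G$ may have self-loops and may be infinite, but its degrees are bounded. The out- and in-neighbourhoods of a vertex $x$ are denoted by $\Var(x)$ and $\Cla(x)$, and the degree of $x$ is $|\Var(x)\cup\Cla(x)|$. For a set $X$ of vertices, $\Var(X)$ and $\Cla(X)$ are the corresponding unions. The ball of radius $r$ around $x$, with directions of edges ignored, is $N(x,r)$. In the graph $\Rel(G)$ on $V(G)$, two vertices $c,c'$, possibly equal, are adjacent when $\Var(c)\cap\Var(c')\ne\emptyset$. We write $\Delta$ for its maximal degree and always assume that $\Delta>0$. A vertex with a neighbour in $\Rel(G)$ is also its own neighbour, so every vertex has at most $\Delta-1$ neighbours other than itself.

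A \emph{local rule} $\mathbf R$ specifies a set $\mathbf R(c)\subset b^{\Var(c)}$ for each vertex $c$, with $\mathbf R(c)=b^{\Var(c)}$ if $\Var(c)=\emptyset$. A colouring \emph{violates} $c$ if its restriction to $\Var(c)$ lies outside $\mathbf R(c)$. Put
\[
\beta:=\max_{c\in V(G)}\left(1-\frac{|\mathbf R(c)|}{b^{|\Var(c)|}}\right).
\]

A \emph{Moser--Tardos tuple} $(G,\mathbf R,\pi)$ consists of a digraph, a local rule on it, and a partition $\pi$ of $V(G)$ into finitely many parts. The part containing $x$ is $S_\pi(x)$. The partition is \emph{$r$-sparse} if $S_\pi$ is injective on every ball of radius $r$.

\subsection{Description of the algorithm}

The input is a Moser--Tardos tuple together with $\rnd\in b^{\pi\times\NN}$. A \emph{run} produces colourings $\MT^j$ and sets of clauses $I_j$ for $j\in\NN$, as follows. Given $I_0,\ldots,I_{j-1}$, let
\begin{equation}\label{eq-run}
g^j(x):=|\{i<j\colon x\in\Var(I_i)\}|,
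\qquad
\MT^j(x):=\rnd\big(S_\pi(x),g^j(x)\big).
\end{equation}
Then let $I_j$ be a maximal set of clauses which are violated by $\MT^j$ and have pairwise disjoint sets of variables. Thus at step $j$ each variable of a clause in $I_j$ advances to the next bit of its stream. The number of bits that $x$ takes during the whole run, counting its initial colour, is
\[
h^\infty(x):=1+\sup_j g^j(x).
\]
(In the notation of \cite{CGMPT}, $I_j=\mathrm{IB}(\MT^j)$ and $g^j=h^{j+1}-1$.) We put no restriction on how the sets $I_j$ are selected. The choice may depend on $j$ and on the whole of $\rnd$.

\subsection{Statement of the main result}

For $R,d\in\NN_+$ and $\eps>0$, we write $G\in\SubExp(R,\eps,d)$ if all degrees in $G$ are at most $d$ and $|N(x,3R)|\le(1+\eps)^R$ for every vertex $x$. The symbol $\PP_{\rnd}$ stands for the uniform product measure on $b^{\pi\times\NN}$. We bound probabilities by exhibiting open supersets, so it may be read as outer measure wherever measurability is in doubt.

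\begin{theorem}\label{thm-main}
Let $(G,\mathbf R,\pi)$ be a Moser--Tardos tuple. Suppose that $R,d\in\NN_+$ and $\eps,\delta>0$ satisfy
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $G\in\SubExp(R,\eps,d)$,
\item $\pi$ is $3R$-sparse,
\item $\beta\le(\me\Delta)^{-(1+\eps+\delta)}$.
\end{enumerate}
Put $K:=\big(6\,(|\pi|+1)^d\,2^{b^d}\big)^{|\pi|}$. Then for every $m\in\NN_+$,
\[
\PP_{\rnd}\Big(\text{some run has }\sup_{x\in V(G)}h^\infty(x)>m\Big)\le\frac{K}{(\me\Delta)^{\delta m}}.
\]
\end{theorem}

We prove this in Section~\ref{sec-analysis}. First let us check that it contains the main theorem of \cite{CGMPT}.

\begin{corollary}[{\cite[Theorem~2.5]{CGMPT}}]\label{cor-original}
Assume \textup{(a)} and \textup{(b)}, and in place of \textup{(c)} assume that
\begin{equation}\label{eq-original}
\beta\le\frac{1}{(\me\Delta)^{1+\delta}\,b^{\eps d}}.
\end{equation}
Then, with a constant $K$ depending only on $b$, $\delta$, $d$ and $|\pi|$, and however the sets $I_j$ are selected,
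\[
\PP_{\rnd}\Big(\sup_{x\in V(G)}h^\infty(x)>m\Big)\le\frac{K(m+1)^{|\pi|}}{(\me\Delta)^{\delta m}}
\qquad\text{for all }m\in\NN_+.
\]
\end{corollary}

\begin{proof}
It suffices to verify (c), which is trivial if $\beta=0$. Otherwise some clause forbids at least one of its at most $b^d$ assignments, so $b^{-d}\le\beta\le1/(\me\Delta)$. Hence $b^{\eps d}\ge(\me\Delta)^\eps$, and \eqref{eq-original} implies (c).
\end{proof}

\begin{remark}
A run reads at most $|\pi|\cdot\sup_x h^\infty(x)$ entries of $\rnd$. Summing the tail bound over $m$ shows that the expected number of bits read is bounded in terms of $b$, $\delta$, $d$ and $|\pi|$. The deterministic algorithm of \cite{CGMPT} takes a constant $m$ for which the bound is below $1$ and tries all elements of $b^{\pi\times m}$.
\end{remark}

\section{Analysis of the algorithm}\label{sec-analysis}

Throughout this section, $q:=1/(\me\Delta)$ and $\gamma$ is a real number with $\beta\le q^\gamma$. For Theorem~\ref{thm-main} we will take $\gamma=1+\eps+\delta$.

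\begin{remark}
Informally, we watch a run only inside a ball $U$, where no stream is shared. A resampling of a clause in the interior $A$ of the ball requires an event of probability at most $q^\gamma$. We cannot see why a clause in $U\setminus A$ is resampled, so we allow this to happen at any moment. Not knowing in advance which clauses are resampled, and in what order, will cost a factor $1/q$ per resampling of either kind. The \emph{score} defined below is the resulting net exponent of $q$.
\end{remark}

\subsection{Legal words}

Fix finite sets $A\subset U\subset V(G)$ with $\Var(A)\subset U$. A \emph{table} is an element $T\in b^{U\times\NN}$, and the sequence $T(x,0),T(x,1),\ldots$ is the \emph{row} of $x$. A \emph{word} is a finite, possibly empty, sequence $w=c_1\ldots c_n$ of elements of $U$. If $c_i\in A$, then the $i$-th letter \emph{reads} from $T$ the colouring
\[
x\longmapsto T\big(x,\,|\{j<i\colon x\in\Var(c_j)\}|\big),\qquad x\in\Var(c_i).
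\]
The word is \emph{$T$-legal} if each letter that belongs to $A$ is violated by the colouring it reads. Nothing is required of the letters in $U\setminus A$. The \emph{score} of $w$ is
\[
\sigma(w):=\sum_{i=1}^n\sigma(c_i),
\qquad\text{where}\qquad
\sigma(c):=\begin{cases}\gamma-1&\text{if }c\in A,\\ -1&\text{if }c\in U\setminus A.\end{cases}
\]
In both cases, for a uniformly random table $T$ we have
\begin{equation}\label{eq-letter}
\PP(\text{the one-letter word $c$ is $T$-legal})\le q^{\sigma(c)+1}.
\end{equation}

\begin{lemma}\label{lem-words}
Let $T$ be a uniformly random table and let $t$ be a real number. The probability that there is a $T$-legal word of score at least $t$ is at most $2^{|U|}q^t$.
\end{lemma}

\begin{proof}
Call a letter of a word \emph{fresh} if it shares no variable with any earlier letter. For $n\in\NN$ and $F\subset U$, let $E_n(F,t)$ be the set of tables $T$ for which there is a $T$-legal word of length at most $n$ and score at least $t$, all of whose fresh letters lie in $F$. With $\lambda:=1+1/\Delta\le2$, we claim that
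\begin{equation}\label{eq-claim}
\PP\big(E_n(F,t)\big)\le\lambda^{|F|}q^t\qquad\text{for all real }t.
\end{equation}
The lemma follows by taking $F=U$ and letting $n\to\infty$.

We use induction on $n+|F|$. If $n=0$ or $F=\emptyset$, then only the empty word qualifies, because a first letter is always fresh. So the event is empty when $t>0$, while for $t\le0$ the bound is at least $1$.

Otherwise fix $c\in F$. Let $F'$ consist of $F$ and all elements of $U$ that share a variable with $c$, so that $|F'|\le|F|+\Delta-1$. Let $T'$ be obtained from $T$ by deleting the first entry from the row of each $x\in\Var(c)\cap U$ and shifting the rest of that row by one place.

Suppose that $T\in E_n(F,t)\setminus E_n(F\setminus\{c\},t)$, and let $w$ be a word showing that $T\in E_n(F,t)$. Then $w$ contains a fresh occurrence of $c$. Delete this occurrence to obtain a word $w'$, of score at least $t-\sigma(c)$. We make three observations.
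\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The one-letter word $c$ is $T$-legal. Indeed, if $c\in A$ then its fresh occurrence reads the first entries of its rows.
\item The word $w'$ is $T'$-legal, since its letters read from $T'$ exactly what they read from $T$ as letters of $w$. Indeed, the letters before the deleted one do not use the shifted rows, by freshness. For the letters after it, the position read drops by one in the shifted rows and is unchanged in the others.
\item Every fresh letter of $w'$ lies in $F'$, since it was fresh in $w$ or shares a variable with $c$.
\end{enumerate}
By (ii) and (iii), $T'\in E_{n-1}(F',t-\sigma(c))$. The event in (i) depends only on the deleted entries, whereas $T'$ is uniformly distributed and independent of those entries. Therefore \eqref{eq-letter} and the inductive hypothesis give
\begin{align*}
\PP\big(E_n(F,t)\big)
&\le\PP\big(E_n(F\setminus\{c\},t)\big)+q^{\sigma(c)+1}\,\PP\big(E_{n-1}(F',t-\sigma(c))\big)\\
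&\le\lambda^{|F|-1}q^t\,\big(1+q\lambda^\Delta\big).
\end{align*}
As $\lambda^\Delta\le\me$, we have $1+q\lambda^\Delta\le1+1/\Delta=\lambda$, and \eqref{eq-claim} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $\gamma:=1+\eps+\delta$. To each $y\in V(G)$ and $r\in\{0,\ldots,R-1\}$ we attach the sets
\[
A:=N(y,2r+1),\qquad U:=N(y,2r+3),
\]
and the table $T\in b^{U\times\NN}$ given by $T(x,i):=\rnd(S_\pi(x),i)$. Both $\Var(A)$ and $\Cla(\Var(A))$ are contained in $U$. Since $2r+3\le2R+1\le3R$, the map $S_\pi$ is injective on $U$. Hence $|U|\le|\pi|$ and $T$ is uniformly distributed.

Let $\mathcal E_{y,r}\subset b^{\pi\times\NN}$ be the (open) set of those $\rnd$ for which there is a $T$-legal word of score at least $\delta m$. By Lemma~\ref{lem-words},
\begin{equation}\label{eq-ball}
\PP_{\rnd}(\mathcal E_{y,r})\le2^{|\pi|}q^{\delta m}.
\end{equation}
The theorem follows from \eqref{eq-ball}, the union bound and the next two steps.

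\medskip\noindent
\textbf{(Step 1)} \emph{There are at most $\big(3\,(|\pi|+1)^d\,2^{b^d}\big)^{|\pi|}$ distinct sets among the $\mathcal E_{y,r}$.}

\smallskip
Identify $U$ with a subset of $\pi$ by means of $S_\pi$, so that $T$ becomes the restriction of $\rnd$ to $U\times\NN$. The definition of $\mathcal E_{y,r}$ then depends on $(y,r)$ only through the following data for each $c\in\pi$:
\begin{itemize}[itemsep=1pt]
\item whether $c$ lies in $A$, in $U\setminus A$ or outside $U$ (three possibilities);
\item if $c\in U$, the set $\Var(c)\cap U$, which has at most $d$ elements (at most $(|\pi|+1)^d$ possibilities);
\item if $c\in A$, the set $\mathbf R(c)\subset b^{\Var(c)}$ (at most $2^{b^d}$ possibilities).
\end{itemize}

\medskip\noindent
\textbf{(Step 2)} \emph{If some run on $\rnd$ has $\sup_x h^\infty(x)>m$, then $\rnd\in\mathcal E_{y,r}$ for some $y$ and $r$.}

\smallskip
Fix such a run, and choose $k$ so that $g^k$ is at least $m$ somewhere. The function $g^k$ takes values in $\{0,\ldots,k\}$, so it attains its maximum $\mu\ge m$ at some vertex $y$. Put
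\[
n(c):=|\{j<k\colon c\in I_j\}|,
\qquad
s_r:=\sum_{c\in N(y,2r+1)}n(c)\quad\text{for }0\le r\le R.
\]
Since $\Cla(y)\subset N(y,1)$, we have $s_0\ge\mu$. A clause $c$ with $n(c)>0$ has a variable $x$, and then $n(c)\le g^k(x)\le\mu$. Thus
\[
s_R\le|N(y,3R)|\cdot\mu\le(1+\eps)^R s_0,
\]
and consequently $s_{r+1}\le(1+\eps)s_r$ for some $r\in\{0,\ldots,R-1\}$.

Take $A$, $U$ and $T$ attached to this pair $(y,r)$. Let $w$ be the word which lists the elements of $I_0\cap U$ in any order, then those of $I_1\cap U$, and so on up to $I_{k-1}\cap U$. It has $s_{r+1}$ letters, of which $s_r$ belong to $A$. As $s_r\ge s_0\ge m$,
\[
\sigma(w)=\gamma s_r-s_{r+1}\ge(\gamma-1-\eps)\,s_r\ge\delta m.
\]

It remains to see that $w$ is $T$-legal. Consider a letter $c\in A$ which comes from $I_j$, and let $x\in\Var(c)$. All clauses containing $x$ lie in $U$, and each $I_i$ includes at most one of them. So exactly $g^j(x)$ earlier letters of $w$ contain $x$. By \eqref{eq-run}, the letter $c$ therefore reads the restriction of $\MT^j$ to $\Var(c)$, and this violates $c$ because $c\in I_j$. Hence $\rnd\in\mathcal E_{y,r}$, which completes the proof of Theorem~\ref{thm-main}.\qed

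\section{The Borel Local Lemma}

For completeness we recall how the Borel application follows. The deduction is that of \cite[Section~4]{CGMPT}, and the statement is a special case of the main theorem of \cite{BY}.

Let $V(G)$ be a standard Borel space and let $E(G)$ be Borel. A fixed Borel linear order on $V(G)$ identifies each $\Var(c)$ with an initial segment of $\NN$. The rule $\mathbf R$ is \emph{Borel} if, after this identification, the finitely-valued map $c\mapsto\mathbf R(c)$ is Borel. We use the fact that a loopless Borel graph of bounded degree has a Borel proper colouring with finitely many colours and a Borel maximal independent set \cite[Propositions~4.2 and~4.6]{KST}. We also use that quantifying over the neighbours of a vertex preserves Borel sets, by the Lusin--Novikov theorem.

\begin{corollary}
If $G\in\SubExp(R,\eps,d)$ and $\mathbf R$ are Borel and $\beta(\me\Delta)^{1+\eps}<1$, then some Borel colouring $V(G)\to b$ violates no clause.
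\end{corollary}

\begin{proof}
A finite Borel proper colouring of the graph which joins distinct vertices at distance at most $6R$ gives a Borel $3R$-sparse partition $\pi$. By Theorem~\ref{thm-main} with small $\delta$ and large $m$, we can fix $\rnd$ for which $h^\infty$ is bounded in every run. Build a run inductively with every $I_j$, and hence every $\MT^j$, Borel. Each vertex changes colour finitely often, so the pointwise limit of the $\MT^j$ exists and is Borel. If the limit violated a clause $c$, then so would $\MT^j$ for all large $j$. By the maximality of $I_j$, one of the finitely many variables of $c$ would be resampled at each such step, contradicting the boundedness of $h^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
A.~Bernshteyn and J.~Yu, \emph{Borel Local Lemma: arbitrary random variables and limited exponential growth}, arXiv:2412.11571.

\bibitem{CGMPT}
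E.~Cs\'oka, \L.~Grabowski, A.~M\'ath\'e, O.~Pikhurko and K.~Tyros, \emph{Moser--Tardos Algorithm with small number of random bits}, arXiv:2203.05888.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, Vol.~II, North-Holland, 1975, 609--627.

\bibitem{HH}
B.~Haeupler and D.~G.~Harris, \emph{Parallel algorithms and concentration bounds for the Lov\'asz Local Lemma via witness DAGs}, ACM Trans. Algorithms \textbf{13} (2017); arXiv:1509.06430.

\bibitem{KST}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Knuth}
D.~E.~Knuth, \emph{The Art of Computer Programming, Vol.~4, Fascicle~6: Satisfiability}, Addison-Wesley, 2015.

\bibitem{KS}
K.~Kolipaka and M.~Szegedy, \emph{Moser and Tardos meet Lov\'asz}, in: Proc. 43rd ACM Symposium on Theory of Computing, 2011, 235--244.

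\bibitem{Kolmogorov}
V.~Kolmogorov, \emph{Commutativity in the algorithmic Lov\'asz Local Lemma}, SIAM J. Comput. \textbf{47} (2018), 2029--2056.

\bibitem{MT}
R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz Local Lemma}, J.~ACM \textbf{57} (2010), Art.~11.

\bibitem{Shearer}
J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem{Spencer}
J.~Spencer, \emph{Asymptotic lower bounds for Ramsey functions}, Discrete Math. \textbf{20} (1977), 69--76.

\end{thebibliography}

\end{document}
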